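\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Satisfiability and evolution without weak selection.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Livnat, Papadimitriou, Rubinstein, Valiant and Wan showed that a population kept at linkage equilibrium fixes any favoured Boolean trait of $L$ genes, provided the advantage is smaller than $1/L$. They conjectured that fixation also occurs when the absence of the trait is lethal, and asked whether the exact equations of selection and recombination lead to satisfaction when the advantage is constant. We settle both questions by following single loci in the averaged background of the others. The conjecture is true. For every selection coefficient $s\in(0,1]$, a population of size $N$ at linkage equilibrium fails to fix a trait of initial frequency $F_0$ with probability at most $\exp(-NsF_0/108)$, whatever the number of loci, and fixation takes polynomial time. For the exact equations the answer is negative. For every $s\in(0,1]$ there is a Boolean trait whose frequency at birth stays between $0.49$ and $0.51$ forever, from an open set of initial conditions. A finite population stays in this range for a time exponential in $N$.
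\end{abstract}

\tableofcontents

\section{Introduction}
This article asks whether natural selection can fix a trait which is an arbitrary Boolean function of many genes. In a sexual population the favourable combinations are broken up in every generation, and no allele need be advantageous by itself. It is therefore unclear that favouring the trait is enough to make it spread.

The classical way to make such questions tractable is to assume linkage equilibrium, that is, independence of the loci within the population. Nagylaki \cite{Nag} justified this assumption when selection is weak. In an infinite haploid population at linkage equilibrium, mean fitness increases by the Baum--Eagon inequality \cite{BE}, and genetic variation is generically lost \cite{MPP,NB,EHN}. This does not give fixation of the trait from every initial condition. For the parity function, for instance, the uniform distribution is an equilibrium.

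Livnat, Papadimitriou, Rubinstein, Valiant and Wan \cite{LPRVW} showed that genetic drift removes this obstacle. They considered $N$ individuals and $L$ loci at linkage equilibrium, with fitness $1+\epsilon$ for the genotypes which satisfy the function and $1$ for the others. For $\epsilon<1/L$, and a trait which is not too rare initially, they proved that the whole population satisfies the function with high probability after $O(\epsilon L^8N^4/(1-L\epsilon))$ generations. They expected the same for large $\epsilon$, and left two problems (\cite{LPRVW}, Section 5).
\begin{enumerate}
\item[(A)] They conjectured that, at linkage equilibrium and with fitness values $\{0,1\}$, the process reaches near universal satisfaction with probability tending to $1$ as $N\to\infty$.
\item[(B)] They proposed to prove that, for a constant fitness gap, the exact recurrence for genotype frequencies yields eventual satisfaction.
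\end{enumerate}

We prove (A) and disprove (B). Our approach is the gene's-eye view of Courau, Lambert and Schertzer \cite{CLS}. One lets the number of loci grow, replaces the genetic background by a mean field, and follows one or two loci in this field, controlling linkage through their marginal law.

\subsection{Definition of the models.}
Genotypes are elements of $\square:=\{-1,+1\}^L$, and $\XX$ is the set of probability measures on $\square$. We write $\bx[\varphi]$ for the integral of $\varphi$ against $\bx$. Given $f:\square\to\{0,1\}$ and $s\in(0,1]$, the fitness function is
$$w:=1-s+sf .$$
A genotype $g$ is \emph{satisfying} if $f(g)=1$. The parameter of \cite{LPRVW} is $\epsilon=s/(1-s)$, and (A) is the case $s=1$.

\bigskip
{\bf Linkage equilibrium.} For $p\in[0,1]^L$, let $\pi_p$ be the product measure in which the allele $+1$ has frequency $p^\ell$ at locus $\ell$. Put $F(p):=\pi_p[f]$ and $W(p):=\pi_p[w]$. Both are affine in each coordinate. The allele frequencies after selection are
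\begin{equation}\label{eq:sel}
\Sel(p)^\ell:=\frac{\pi_p[w\mathbf 1_{\{g^\ell=+1\}}]}{W(p)}=p^\ell+\frac{s\,\partial_\ell F(p)}{W(p)}\,p^\ell(1-p^\ell).
\end{equation}
The process of \cite{LPRVW} alternates sampling and selection. Given $p_t$, the variables $Nq_t^\ell$ are independent with laws $\mathrm{Bin}(N,p_t^\ell)$, and $p_{t+1}:=\Sel(q_t)$. If $W(q)=0$ the population is extinct. We then set $\Sel(q):=q$, so that $F$ stays at $0$. The vertices of $[0,1]^L$ are absorbing, and we identify them with genotypes.

\bigskip
{\bf Exact recombination.} Let $B(\bx,\bx')$ be the law of a child whose parents are independent with laws $\bx,\bx'$, and which copies each locus from a parent chosen by an independent fair coin. We extend $B$ bilinearly to signed measures. If the adults have law $\bx_t$, the newborns have law $B(\bx_t,\bx_t)$, and
\begin{equation}\label{eq:exact}
\bx_{t+1}=\Phi(\bx_t),\qquad \Phi(\bx):=\frac{w\,B(\bx,\bx)}{B(\bx,\bx)[w]} .
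\end{equation}
In the Wright--Fisher model of size $N$, the measure $B(\bx,\bx)$ in (\ref{eq:exact}) is replaced by the empirical law of $N$ independent newborns drawn from it.

\subsection{Fixation at linkage equilibrium.}
\begin{thm}\label{thm:LE}
Let $L\geq1$, $N\geq2$, $s\in(0,1]$, and assume $F_0:=F(p_0)>0$.
\begin{enumerate}
\item For every $a>0$,
$$\PP\big[F(p_t)\leq F_0-a\text{ for some }t\big]\leq e^{-Nsa/108}.$$
A satisfying genotype is eventually fixed with probability at least $1-e^{-NsF_0/108}$.
\item For every integer $T\geq1$, the probability that $p_T$ is not a satisfying genotype is at most
$$e^{-NsF_0/216}+\frac1T\left(4N\ln(1+NL)+\frac{36\,sN^3}{F_0^2}\right).$$
\end{enumerate}
\end{thm}
Taking $s=1$ proves (A). The theorem also improves \cite{LPRVW} under weak selection, since the failure probability is exponentially small, $N$ need not grow with $L$, and the time is logarithmic in $L$. The exponent $NsF_0$ is that of Kimura's one-locus formula \cite{Kim}. Its order is optimal in general: for $L=1$ and $s=1$, the failure probability is $(1-F_0)^N$.

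\subsection{Failure under exact recombination.}
\begin{thm}\label{thm:exact}
Let $s\in(0,1]$. For every large enough $L$ divisible by $4$, there are a function $f:\square\to\{0,1\}$, a neighbourhood $\mathcal N$ of the uniform law in $\XX$ and a constant $c>0$ such that the following holds for all $\bx_0\in\mathcal N$.
\begin{enumerate}
\item The solution of (\ref{eq:exact}) satisfies $0.49\leq B(\bx_t,\bx_t)[f]\leq0.51$ for all $t\geq0$.
\item In the Wright--Fisher model with $N$ large enough, with probability at least $1-e^{-cN}$, the fraction of satisfying newborns lies in $[0.49,0.51]$ in each of the first $e^{cN}$ generations.
\end{enumerate}
\end{thm}
The function $f$ depends only on the numbers of $+1$ alleles in four blocks of loci. In contrast with the equilibrium of the parity function, this obstruction survives all small perturbations. Hence (B) fails, and drift does not restore satisfaction in a time polynomial in $N$.

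\subsection{Significance and extensions}
\subsubsection{The approximation by linkage equilibrium}
Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB} proved that the exact dynamics converges when a generic landscape is fixed and selection tends to zero. Our two theorems show that no value of $s$ is small enough for all landscapes at once: for every $s$, the two models can have opposite long-term behaviour.

Cycles are classical in diploid models \cite{Akin,Has}. For haploids, the loss of variation in the presence of linkage was studied by Novak and Barton \cite{NB} and, for two loci, by Pontz and Feldman \cite{PF}. The abstract of \cite{EHN} announces convergence to a single genotype even with linkage disequilibrium. By Theorem \ref{thm:exact}, such a statement cannot hold for (\ref{eq:exact}) in full generality.

\subsubsection{The origin of the methods}
The theorems of \cite{CLS} concern a diffusion with quadratic log-fitness and very strong recombination, and we do not apply them. We take from that paper the passage to a mean field, the marginal equations for a few loci, and the use of linearized recombination to separate slow variables from fast ones. In \cite{CLS} the linkage between two loci is shown to be negligible. Here we compute its first nonzero term, because it decides stability.

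Our mean field is Fisher's infinitesimal model \cite{BEV}. The reduction of a stability problem by permutations of loci is due to Barton and Shpak \cite{BS}. Novak and Barton \cite{NB} observed, for two loci, that externally fluctuating selection can maintain polymorphism if linkage disequilibrium changes sign. In our example the landscape is constant and the population produces the fluctuation itself.

Theorem \ref{thm:LE} uses an exponential supermartingale, as Moran \cite{Mor} did for one locus. We pass to many loci by an infimum convolution in the manner of Maurey \cite{Mau}.

\subsubsection{Other landscapes and longer times}
The proof of the first inequality of Theorem \ref{thm:LE} only uses $0\leq f\leq1$, so it covers every nonnegative fitness landscape. In Theorem \ref{thm:exact}, the constant $c$ and the required population size depend on $f$. We do not determine which genotype is fixed once the exponentially long delay is over.

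\subsection{Outline of the paper}
Theorem \ref{thm:LE} is proved in Section \ref{sec:LE} and Theorem \ref{thm:exact} in Section \ref{sec:exact}. The two sections are independent. The Appendix contains a computation with Hermite polynomials.

\section*{On notation}
\begin{tabular}{l|l}
$\gamma$ & The standard Gaussian law on $\RR$ or $\RR^4$\\\hline
$\delta_\zeta$ & The Dirac mass at $\zeta$\\\hline
$\|\varphi\|$ & For a Borel function, $\sup_\zeta|\varphi(\zeta)|/(1+|\zeta|)^4$\\\hline
$\|\sigma\|$ & For a signed measure, $\int(1+|\zeta|)^4\,|\sigma|(\dd\zeta)$\\\hline
$\hat\mu$ & The probability measure $\mu$ translated to have mean zero\\\hline
$C$ & A constant, not always the same, independent of $k,t,R,n$
\end{tabular}

\section{The process at linkage equilibrium}\label{sec:LE}
Define
$$\Gamma(p):=\sum_\ell p^\ell(1-p^\ell)\big(\partial_\ell F(p)\big)^2,\qquad G:=F+\frac s2\,\Gamma .$$
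The quantity $\Gamma(p)$ is the squared norm in $L^2(\pi_p)$ of the projection of $f$ on the centred linear functions. In particular $\Gamma\leq F$. We use Fisher's angular distance
$$d(p,q)^2:=\sum_\ell\big(\arcsin\sqrt{p^\ell}-\arcsin\sqrt{q^\ell}\big)^2 .$$

\subsection{The gain from selection}
\begin{lem}\label{lem:gain}
For all $p,q\in[0,1]^L$,
$$F(\Sel(p))\ \geq\ G(p)\ \geq\ F(q)-\frac4s\,d(p,q)^2 .$$
\end{lem}
\begin{proof}
The first inequality is trivial if $W(p)=0$. Otherwise we follow the usual proof of the Baum--Eagon inequality by Jensen's inequality (see \cite{DLR}). Let $p':=\Sel(p)$ and $\bx:=w\pi_p/W(p)$. Since $\bx$ has allele frequencies $p'$,
$$\frac{W(p')}{W(p)}\geq\bx\Big[\frac{\pi_{p'}}{\pi_p}\Big]\geq1+\bx\Big[\ln\frac{\pi_{p'}}{\pi_p}\Big]=1+\sum_\ell\mathrm{kl}(p'^\ell,p^\ell),$$
where $\mathrm{kl}$ is the relative entropy of two Bernoulli laws. Loci with $p^\ell\in\{0,1\}$ contribute nothing. For the others, Taylor's formula gives $\mathrm{kl}(p'^\ell,p^\ell)=(p'^\ell-p^\ell)^2/(2u(1-u))$ with $u$ between $p^\ell$ and $p'^\ell$. As $w\leq1$, selection multiplies the frequency of an allele by at most $1/W(p)$, so $u(1-u)\leq p^\ell(1-p^\ell)/W(p)$. With (\ref{eq:sel}) we get $W(p')-W(p)\geq s^2\Gamma(p)/2$, which is the first inequality.

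For the second, write $p^\ell=\sin^2\vartheta^\ell$ and $\psi:=\bigotimes_\ell(\cos\vartheta^\ell,\sin\vartheta^\ell)\in\RR^\square$. Then $F=\frac12+\langle\psi,(f-\frac12)\psi\rangle$ and $|\nabla_\vartheta F|=2\sqrt\Gamma$. Along a line with unit direction $v$ in the variables $\vartheta$,
$$|\psi|=|\psi'|=1,\qquad|\psi''|^2=1+4\sum_{\ell<\ell'}v_\ell^2v_{\ell'}^2\leq3 .$$
Hence $|F''|\leq1+\sqrt3<3$. With $d=d(p,q)$,
$$F(q)\leq F(p)+2\sqrt{\Gamma(p)}\,d+\tfrac32d^2\leq G(p)+\big(\tfrac2s+\tfrac32\big)d^2 .\qedhere$$
\end{proof}

\subsection{The cost of sampling, one locus at a time}
\begin{lem}\label{lem:sampling}
Let $\kappa:=\lfloor N/2\rfloor/9$. Let $E:[0,1]^L\to\RR$ be affine in each coordinate, and let the $NX^\ell$ be independent with laws $\mathrm{Bin}(N,p^\ell)$. Then
$$\EE\Big[\inf_{q\in[0,1]^L}e^{-E(q)+\kappa d(q,X)^2}\Big]\leq e^{-E(p)} .$$
\end{lem}
\begin{proof}
We start with $L=1$. Up to exchanging the alleles and adding a constant, $E(q)=bq$ with $b\geq0$.

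\textbf{Case} $b\geq3\kappa$. Take $q=1$. We have $d(1,X)^2\leq\frac52(1-X)$ and $u:=5\kappa/(2N)\leq5/36$, so $e^u-1\leq6u/5$. The expectation is at most
$$e^{-b}\exp\big(N(1-p)(e^u-1)\big)\leq e^{-b+3\kappa(1-p)}\leq e^{-bp}.$$

\textbf{Case} $b<3\kappa$. Take $q=X+aX(1-X)$ with $a:=b/(3\kappa)$. If $X\in\{0,1\}$ then $q=X$. Otherwise
$$d(q,X)=\int_X^q\frac{\dd u}{2\sqrt{u(1-u)}}\leq\sqrt{\frac{1-X}X}\,\big(1-\sqrt{1-aX}\big)\leq a\sqrt{X(1-X)} .$$
The exponent is thus at most $-bX-\frac{2b^2}{9\kappa}X(1-X)$. Write $X$ as the mean of $N$ independent Bernoulli variables $\xi_i$, and let $U$ be the fraction of pairs $\{i,j\}$ with $\xi_i\neq\xi_j$. Then $X(1-X)\geq U/4$. With $k:=\lfloor N/2\rfloor$ and $\beta:=b/k\leq1/3$, the exponent is at most $-k(\beta X+\beta^2U/2)$.

As in Hoeffding \cite{Hoe}, this last quantity is an average, over all choices of $k$ disjoint pairs, of a sum of $k$ independent terms. By Jensen's inequality the expectation is at most the $k$-th power of
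\begin{multline*}
(1-p)^2+2p(1-p)e^{-\beta/2-\beta^2/2}+p^2e^{-\beta}\\
=1-p+pe^{-\beta}-p(1-p)\big(1+e^{-\beta}-2e^{-\beta/2-\beta^2/2}\big).
\end{multline*}
The last bracket is at least $2e^{-\beta/2}(1-e^{-\beta^2/2})\geq\beta^2/2$. Since $p\mapsto e^{-\beta p}$ has second derivative at most $\beta^2$, we also have $1-p+pe^{-\beta}\leq e^{-\beta p}+p(1-p)\beta^2/2$. The displayed quantity is therefore at most $e^{-\beta p}$, as required.

For general $L$, freeze the first $L-1$ coordinates of $q$. Seen from the last locus, $E$ is then affine. An expectation of an infimum is at most the infimum of the expectations. By the case $L=1$, integrating over $X^L$ thus gives at most the same infimum for $L-1$ loci and the function $E(\cdot,p^L)$. We conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LE}}
\begin{proof}[Proof of part 1]
Let $\lambda:=Ns/108$, so that $4\lambda/s=N/27\leq\kappa$. Lemma \ref{lem:gain}, and Lemma \ref{lem:sampling} with $E=\lambda F$, give
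$$\EE\big[e^{-\lambda G(q_t)}\,\big|\,p_t\big]\leq e^{-\lambda F(p_t)},\qquad e^{-\lambda F(p_{t+1})}\leq e^{-\lambda G(q_t)} .$$
So $e^{-\lambda F(p_0)},e^{-\lambda G(q_0)},e^{-\lambda F(p_1)},\dots$ is a supermartingale. By the maximal inequality,
\begin{equation}\label{eq:maximal}
\PP\big[\min(F(p_t),G(q_t))\leq F_0-a\text{ for some }t\big]\leq e^{-\lambda a}.
\end{equation}
The chain $(q_t)$ has finitely many states and can jump to a vertex from each of them. It is therefore absorbed almost surely. Taking $a=F_0$ gives the fixation probability.
\end{proof}

\begin{proof}[Proof of part 2]
Put $H(q):=\sum_\ell q^\ell(1-q^\ell)$, $H_t:=H(q_t)$ and $\Gamma_t:=\Gamma(q_t)$. Sampling preserves the expectation of $F$, so Lemma \ref{lem:gain} gives $\sum_t\EE[s\Gamma_t/2]\leq1$.

Let $\tau$ be the first time at which $H_t=0$ or $G(q_t)\leq F_0/2$. For $t<\tau$ we have $2NH_t\geq1$ and $W(q_t)\geq F(q_t)\geq\frac23G(q_t)\geq F_0/3$. By (\ref{eq:sel}) and the Cauchy--Schwarz inequality,
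$$H(p_{t+1})\leq H_t+\frac{3s}{F_0}\sqrt{H_t\Gamma_t}\leq\Big(1+\frac1{2N}\Big)H_t+\frac{9Ns^2\Gamma_t}{2F_0^2}.$$
Sampling multiplies the expectation of $H$ by $1-1/N$. By concavity of the logarithm, for $t<\tau$,
$$\EE\big[\ln(1+2NH_{t+1})\,\big|\,q_t\big]\leq\ln(1+2NH_t)-\frac1{4N}+\frac{9sN^2}{F_0^2}\cdot\frac{s\Gamma_t}2 .$$
Summing over $t<\tau$ yields $\EE[\tau]\leq4N\ln(1+NL)+36sN^3/F_0^2$. If $\tau<T$ and $G(q_\tau)>F_0/2$, then $p_T$ is a satisfying genotype. Markov's inequality and (\ref{eq:maximal}) with $a=F_0/2$ complete the proof.
\end{proof}

\section{A trait which is never fixed under exact recombination}\label{sec:exact}
\subsection{Heuristics and outline of the proof}
Let $L=4n$ and split the loci into blocks $I_1,\dots,I_4$ of size $n$. Put $S_j:=n^{-1/2}\sum_{\ell\in I_j}g^\ell$. The \emph{phenotype} of $g$ is $\zeta=(z,y)\in\RR^2\times\RR^2$, where
$$z:=\tfrac1{\sqrt2}(S_1+S_2,\,S_3+S_4),\qquad y:=\tfrac1{\sqrt2}(S_1-S_2,\,S_3-S_4).$$
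Let $\mathfrak G$ be the group generated by the permutations within blocks and the two exchanges $I_1\leftrightarrow I_2$, $I_3\leftrightarrow I_4$. These exchanges reverse the signs of $y_1$ and $y_2$. A law is \emph{symmetric} if it is $\mathfrak G$-invariant. Under a symmetric law, a genotype is uniform given its phenotype.

\bigskip
{\bf Step 1.} For symmetric laws and large $n$, the phenotype follows the infinitesimal model. Selection will act on $y$, with a shape which depends slowly on $z$. The resulting force on the mean of $z$ need not be a gradient. We arrange for this mean to travel around a circle forever.

\bigskip
{\bf Step 2.} We must then control perturbations which break the symmetry. A shift of the mean of $y$ is multiplied in each generation by a factor $\Lambda$. A difference between two loci of one block is multiplied by about $1-D/(2n)$. Stabilizing selection on $y$ gives $\Lambda<1$ but $D<0$, which is Robertson's effect \cite{Rob}. Disruptive selection gives the opposite. If $y$ is Gaussian with variance $1+2\varepsilon$ among adults, then
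$$\ln\Lambda=\varepsilon-\tfrac32\varepsilon^2+O(\varepsilon^3),\qquad D=\varepsilon .$$
Because of the quadratic term, a suitable alternation of the two regimes damps both perturbations. The motion around the circle provides this alternation.

\bigskip
{\bf Order of the constants.} We choose a moment bound $K$, then a small amplitude $\eta$ depending on $K$ and $s$, then the landscape, then a large integer radius $R$, and finally $n$.

\subsection{The infinitesimal model in a frozen landscape}
For laws $\mu,\mu'$ on $\RR$ or $\RR^4$, let $Q(\mu,\mu')$ be the law of $(\zeta+\zeta')/2+\xi$, where $\zeta\sim\mu$, $\zeta'\sim\mu'$ and $\xi\sim N(0,I/2)$ are independent. We extend $Q$ bilinearly, and put $P\varphi(\zeta):=Q(\delta_\zeta,\gamma)[\varphi]$.

\begin{lem}\label{lem:linear}
Let $\mu_1,\mu_2,\dots$ be probability measures with $\|\mu_j\|\leq M$, let $\sigma_0$ be a signed measure and put $\sigma_j:=Q(\sigma_{j-1},\mu_j)$. If $\sigma_0[1]=0$ and $\sigma_0[\zeta]=0$, then $\|\sigma_k\|\leq C_M4^{-k}\|\sigma_0\|$. In particular,
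\begin{equation}\label{eq:OU}
\big\|P^k\varphi-\gamma[\varphi]-2^{-k}\zeta\cdot\gamma[\zeta\varphi]\big\|\leq C4^{-k}\|\varphi\| .
\end{equation}
\end{lem}
\begin{proof}
Let $k\geq1$ and $\|\varphi\|\leq1$. Then $\sigma_k[\varphi]=\int\psi(2^{-k}\zeta)\sigma_0(\dd\zeta)$, where $\psi(a):=\EE[\varphi(a+Z+\xi)]$ and $Z$ is independent of $\xi$. By Minkowski's inequality, $Z$ has fourth moment at most $C_M$. Differentiating the density of $\xi$ gives $|\nabla^j\psi(a)|\leq C_M(1+|a|)^4$ for $j\leq2$. Treating $|a|\leq1$ and $|a|>1$ separately,
$$|\psi(a)-\psi(0)-a\cdot\nabla\psi(0)|\leq C_M(|a|^2+|a|^4).$$
This proves the first claim. For (\ref{eq:OU}), take $\mu_j=\gamma$ and $\sigma_0=\delta_\zeta-(1+\zeta\cdot\zeta')\gamma(\dd\zeta')$.
\end{proof}

We parametrize one-dimensional landscapes by their equilibria. Let $\mathcal H$ be the space of bounded, continuous, even functions $h$ on $\RR$ with $\gamma[h]=0$, with the supremum norm $|h|_\infty$. Let $Y_1,Y_2$ be independent standard Gaussians and $Y:=(Y_1+Y_2)/2+\xi$. Define
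$$\beta(h,h')(Y):=\EE[h(Y_1)h'(Y_2)\,|\,Y],\qquad\beta^*(h,\varphi)(Y_1):=\EE[h(Y_2)\varphi(Y)\,|\,Y_1].$$
For $|h|_\infty\leq\eta$, set
$$\nu_h:=(1+h)\gamma,\qquad\omega_h:=\frac{1+h}{1+2Ph+\beta(h,h)} .$$
The denominator is the density of $Q(\nu_h,\nu_h)$ with respect to $\gamma$. Hence
\begin{equation}\label{eq:equil}
\omega_h\,Q(\nu_h,\nu_h)=\nu_h,\qquad|\omega_h-1|\leq C\eta .
\end{equation}
A neutral gene in this population is transported by the operator
$$A_h\varphi(y):=Q(\delta_y,\nu_h)[\omega_h\varphi]=P(\omega_h\varphi)(y)+\beta^*(h,\omega_h\varphi)(y).$$
It is bounded for $\|\cdot\|$, preserves parity and is analytic in $h$, with $A_0=P$. We use (\ref{eq:OU}) and the fact that an isolated simple eigenvalue and its projector vary analytically (\cite{Kato}, Chapter VII). For small $\eta$, the operator $A_h$ has a simple eigenvalue near $1$, which equals $1$ because $\nu_h[A_h\varphi]=\nu_h[\varphi]$. We define the even function $v_h$ by
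$$A_hv_h=v_h,\qquad\nu_h[v_h]=1 .$$
This is Fisher's reproductive value. On odd functions $A_h$ has a simple leading eigenvalue, which we write $\Lambda(h)/2$, with $\Lambda(0)=1$. We may assume $\omega_h\leq2$ and $\Lambda\geq1/2$. From $v_h=A_h^kv_h$ we get $|v_h(y)|\leq C2^k(1+2^{-k}|y|)^4$ for all $k$, and so $|v_h(y)|\leq C(1+|y|)$.

On $\RR^4$ we take products:
$$\bar\mu_h:=\gamma\otimes\gamma\otimes\nu_h\otimes\nu_h,\qquad\Omega_h:=\omega_h(y_1)\omega_h(y_2),\qquad V_h:=v_h(y_1)v_h(y_2).$$
The operator $\mathcal A_h\varphi(\zeta):=Q(\delta_\zeta,\bar\mu_h)[\Omega_h\varphi]$ is within $C\eta$ of the four-dimensional $P$. It has the eigenfunction $V_h$ with eigenvalue $1$, and an eigenfunction odd in $y_i$ with eigenvalue $\Lambda(h)/2$. The same perturbation argument gives, uniformly in $|h|_\infty\leq\eta$,
\begin{align}
\|\mathcal A_h^k\varphi-\bar\mu_h[\varphi]V_h\|&\leq C(0.6)^k\|\varphi\|,\label{eq:gap}\\
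\|\mathcal A_h^k\varphi\|&\leq C(\Lambda(h)/2)^k\|\varphi\|\quad\text{if $\varphi$ is odd in $y_1$ or in $y_2$.}\label{eq:odd}
\end{align}

\subsection{A landscape with a periodic orbit}
With $Y_1,Y_2,Y$ as above, define
\begin{equation}\label{eq:D}
D(h):=\tfrac14\,\EE\big[((Y_1-Y_2)^2-2)\,(1+h(Y_1))(1+h(Y_2))\,(\omega_hv_h)(Y)\big].
\end{equation}
Define also a differential $1$-form on the ball $|h|_\infty\leq\eta$ by
\begin{equation}\label{eq:alpha}
\alpha_h(\dot h):=\nu_h\big[v_h\,\partial_{\dot h}\ln\omega_h\big]=-\gamma[\dot h\,v_h].
\end{equation}
To check the second equality, differentiate (\ref{eq:equil}) in the direction $\dot h$ and integrate $v_h$. This gives $\alpha_h(\dot h)+2\gamma[\dot hA_hv_h]=\gamma[\dot hv_h]$.

\begin{lem}\label{lem:design}
Every neighbourhood of $0$ in $\mathcal H$ contains
\begin{enumerate}
\item arbitrarily short smooth loops along which $\oint\alpha>0$;
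\item two points $h_+,h_-$ such that, for some $\lambda\in(0,1)$,
$$\lambda\ln\Lambda(h_+)+(1-\lambda)\ln\Lambda(h_-)<0<\lambda D(h_+)+(1-\lambda)D(h_-).$$
\end{enumerate}
\end{lem}
The proof is in Appendix \ref{sec:app}. Take such a loop and attach to it segments to $h_+$ and $h_-$, each travelled in both directions. This gives a smooth $2\pi$-periodic map $u\mapsto h_u$, of length at most $\eta$, with $|h_u|_\infty\leq\eta$ and $\oint\alpha>0$. Choose a smooth positive probability density $\rho$ on $\RR/2\pi\mathbb Z$ with mass close to $\lambda$ near a visit to $h_+$ and close to $1-\lambda$ near a visit to $h_-$, so that
\begin{equation}\label{eq:avg}
\int\ln\Lambda(h_u)\rho(u)\,\dd u<0<\int D(h_u)\rho(u)\,\dd u .
\end{equation}
Define $\tau_*>0$ by $\int_0^{2\pi}\dd u/(\tau_*\rho(u))=2\oint\alpha$. Then the function
$$U_0(u):=\int_0^u\Big(\frac1{\tau_*\rho(u')}-2\alpha_{h_{u'}}(\dot h_{u'})\Big)\dd u'$$
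is periodic, and $|U_0|\leq C\eta$ with an absolute constant.

Let $(r,u)$ be polar coordinates for $\theta\in\RR^2$ centred at $(-1,0)$, so that the circle $r=1$ passes through $\theta=0$. On the annulus $|r-1|\leq1/2$ put $h(\theta):=h_u$ and $U(\theta):=U_0(u)-\eta(r-1)^2$. Extend both to $\RR^2$ with a smooth radial cutoff. We write $\bar\mu_\theta,\Omega_\theta,V_\theta,\mathcal A_\theta,\Lambda(\theta),D(\theta)$ for the objects attached to $h(\theta)$. Our landscape is
$$\cW(\theta,y):=e^{U(\theta)}\Omega_\theta(y).$$
We have $|\cW-1|\leq C\eta$ with an absolute constant, and the $\theta$-derivatives of $\cW$ are bounded. Consider the smooth vector field
$$b(\theta):=\bar\mu_\theta\big[V_\theta\nabla_\theta\ln\cW\big]=\nabla U(\theta)+2\alpha_{h(\theta)}(\nabla h(\theta)).$$
On the annulus, the equation $\dot\theta=b(\theta)$ reads
$$\dot r=-2\eta(r-1),\qquad\dot u=\frac1{r^2\tau_*\rho(u)} .$$
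The circle $r=1$ is thus an attracting periodic orbit with occupation density $\rho$. By (\ref{eq:avg}) there are $\tau,c_0>0$ such that every solution with $|r(0)-1|\leq1/4$ satisfies
\begin{equation}\label{eq:flow}
|r(\tau)-1|\leq\frac18,\qquad\frac1\tau\int_0^\tau\ln\Lambda(\theta(t))\,\dd t\leq-2c_0,\qquad\frac1\tau\int_0^\tau D(\theta(t))\,\dd t\geq2c_0 .
\end{equation}

\subsection{Evolution of the mean field}\label{sec:mean}
Let $\Psi_R(\mu)$ be the probability measure proportional to $\cW(z/R,y)Q(\mu,\mu)$. Let $\cK$ be the set of laws on $\RR^4$ which are even in $y_1$ and in $y_2$ and satisfy
\begin{equation}\label{eq:K}
\hat\mu[|\zeta|^2]\leq5,\qquad\hat\mu[|\zeta|^8]\leq K .
\end{equation}
The mean of such a law has the form $(m,0)$, and we simply write $m$.

For $K$ large and $\eta$ small, $\Psi_R$ maps $\cK$ into itself with strict inequalities in (\ref{eq:K}). Indeed, the centred second moment of the newborns is at most $5/2+2$, and selection multiplies it by at most $1+C\eta$. By H\"older's inequality, the centred eighth moment of the mid-parent value is at most $K/128+CK^{5/6}$. Selection multiplies densities by at most $3$ and moves the mean by a bounded amount. The new centred $L^8$ norm is therefore at most
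\begin{equation}\label{eq:eighth}
3^{1/8}\big(K/128+CK^{5/6}\big)^{1/8}+C<K^{1/8}.
\end{equation}
We also take $K>\gamma[|\zeta|^8]$.

\begin{prop}\label{prop:slow}
Let $\eta$ be small and $R$ large. For $\mu_0\in\cK$, let $\mu_t:=\Psi_R^t(\mu_0)$ have mean $m_t$, and put $\theta_t:=m_t/R$. Then
\begin{equation}\label{eq:track}
\|\hat\mu_t-\bar\mu_{\theta_t}\|+|m_{t+1}-m_t|\leq C\big((3/4)^t+1/R\big).
\end{equation}
For $t\leq2\tau R^2$, the point $\theta_t$ is within $C\ln R/R$ of the solution of $\dot\theta=b(\theta)$ started from $\theta_0$, taken at time $t/R^2$.
\end{prop}
\begin{proof}
\textbf{Step 1: the shape.} Fix $t$, centre all measures at $m_t$ and drop the subscript $\theta_t$. The measure $e_t:=\hat\mu_t-\bar\mu$ has zero mass, zero mean and bounded norm. The law of the newborns is $Q(\bar\mu,\bar\mu)+e'$, where $e':=Q(e_t,\hat\mu_t+\bar\mu)$ also has zero mass and mean. Up to the factor $e^{U(\theta_t)}$, their fitness is
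\begin{equation}\label{eq:taylor}
\Omega\,\big(1+R^{-1}z\cdot\nabla_\theta\ln\cW\big)+O(|z|^2/R^2).
\end{equation}
By (\ref{eq:equil}), the reweighted measure is $\bar\mu+e'$ plus a remainder of norm at most $C_K\eta\|e_t\|+C/R$, where $C_K$ depends only on $K$. Its mass minus one, and the shift $m_{t+1}-m_t$, satisfy a bound of the same form. So does the effect of normalizing and recentring, because the $z$-derivatives of $\bar\mu$ and $e'$ have bounded norm. Thus
$$e_{t+1}=2Q\big(e_t,\tfrac12(\hat\mu_t+\bar\mu_{\theta_t})\big)+\sigma_t,\qquad\|\sigma_t\|\leq C_K\eta\|e_t\|+C/R,$$
where $\sigma_t$ includes $\bar\mu_{\theta_t}-\bar\mu_{\theta_{t+1}}=O(1/R)$. The measure $\sigma_t$ has zero mass and mean, since the other two terms do. By Lemma \ref{lem:linear},
$$\|e_t\|\leq E_t:=C_K\Big(2^{-t}\|e_0\|+\sum_{j<t}2^{-(t-1-j)}\|\sigma_j\|\Big).$$
We have $E_{t+1}\leq(\frac12+C_K^2\eta)E_t+C/R$. This gives (\ref{eq:track}) when $C_K^2\eta\leq1/4$.

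\textbf{Step 2: the mean.} During the first $C\ln R$ generations, $\theta_t$ moves by $O(\ln R/R)$. Afterwards $\|e_t\|$, $m_{t+1}-m_t$ and $\Xi_t:=\hat\mu_t[zV_{\theta_t}]$ are $O(1/R)$. Consider the bilinear form
$$J(\mu,\mu'):=\iint z\;Q(\delta_\zeta,\delta_{\zeta'})[\Omega V]\;\mu(\dd\zeta)\mu'(\dd\zeta').$$
We have $J(\hat\mu_t,\bar\mu)=\Xi_t$ because $\mathcal AV=V$. Also $J(\bar\mu,e_t)=0$, because $z$ is centred and independent of $y$ under $\bar\mu$. Since $\Omega V$ depends only on $y$ and the two parents are exchangeable,
$$Q(\hat\mu_t,\hat\mu_t)[z\Omega V]=J(\hat\mu_t,\hat\mu_t)=\Xi_t+J(e_t,e_t)=\Xi_t+O(R^{-2}).$$
Under $Q(\bar\mu,\bar\mu)$, the variable $z$ is standard Gaussian and independent of $y$. So, when we integrate $zV$, the gradient term of (\ref{eq:taylor}) contributes $b(\theta_t)/R+O(R^{-2})$. Therefore
$$\mu_{t+1}\big[(z-m_t)V_{\theta_t}\big]=\Xi_t+b(\theta_t)/R+O(R^{-2}).$$
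The left-hand side also equals $\Xi_{t+1}+m_{t+1}-m_t+O(R^{-2})$. Hence $\theta_t+\Xi_t/R$ has increments $b(\theta_t)/R^2+O(R^{-3})$, and Gr\"onwall's lemma concludes.
\end{proof}

\subsection{The Boolean function and the large genome limit}
Put $\tilde w:=w/(1-s/2)$, so that $0\leq\tilde w\leq2$, and
$$\varrho(\zeta):=\frac12+\frac{1-s/2}s\big(\cW(z/R,y)-1\big).$$
We take $\eta$ small enough that $\varrho\in[0.495,0.505]$. Let $|g|_+$ be the number of $+1$ alleles of $g$. We define
\begin{equation}\label{eq:f}
f(g)=1\iff\text{the fractional part of }\sqrt2\,|g|_+\text{ is less than }\varrho(\zeta(g)).
\end{equation}
This is a $\mathfrak G$-invariant function of the phenotype, so $\Phi$ commutes with $\mathfrak G$.

Phenotypes lie on a lattice of mesh $2/\sqrt n$. When taking limits, we identify functions and measures on this lattice with step functions and step densities. For fixed $R$ and $n\to\infty$ we have two facts.
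\begin{enumerate}
\item[(F1)] $\tilde w\to\cW(z/R,y)$ weakly-$*$ in $L^\infty(\RR^4)$. This follows from the equidistribution of the multiples of $\sqrt2$ and the identity $1-s+s\varrho=(1-s/2)\cW$.
\item[(F2)] Let two parents be independent and uniform given their phenotypes $\zeta,\zeta'$. The law of the phenotype of their child converges to $Q(\delta_\zeta,\delta_{\zeta'})$ in total variation, uniformly for bounded $\zeta,\zeta'$. This remains true if the alleles at two given loci are prescribed in one parent and in the child.
\end{enumerate}
To see (F2), let $H_j$ be the number of loci of $I_j$ at which the parents differ. By concentration of the hypergeometric law, $H_j/n\to1/2$ in probability. Given the parents, the child's $S_j$ is the mid-parent value plus $n^{-1/2}$ times a sum of $H_j$ independent signs, independently over $j$. The de Moivre--Laplace local limit theorem applies. Note also that each moment of this noise is bounded by an absolute constant, whatever the parents.

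Consider symmetric laws $\bx$ whose phenotype laws lie in $\cK$ and converge weakly to $\mu$. By (F2), the phenotype law of the newborns converges to $Q(\mu,\mu)$ in total variation. By (F1), $B(\bx,\bx)[f]\to Q(\mu,\mu)[\varrho]$, and the phenotype law of $\Phi(\bx)$ converges weakly to $\Psi_R(\mu)$. The bound (\ref{eq:eighth}) applies to $\Phi$ as well. So second moments converge, and $\Phi(\bx)$ eventually satisfies (\ref{eq:K}) strictly. The set $\{\mu\in\cK:|m|\leq3R\}$ is weakly compact and $\Psi_R$ is continuous on it. These convergences are therefore uniform on this set, and can be iterated any fixed number of times.

Let $T:=\lfloor\tau R^2\rfloor$. Let $\cU$ be the set of symmetric laws whose phenotype law satisfies (\ref{eq:K}) strictly and $|r(m/R)-1|<1/4$. It is open among symmetric laws, and contains the uniform law for large $n$. We take $n\geq n_0(R)$, where $n_0$ grows so fast that:
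\begin{itemize}
\item from every point of $\overline\cU$, the phenotype laws under $\Phi$ and under $\Psi_R$ stay within $1/R$ of each other for $2T$ generations, in Prokhorov distance and in mean;
\item (F1) and (F2) hold as $R\to\infty$, uniformly after translation by any $m$ with $|m|\leq3R$.
\end{itemize}
The second point is obtained by a diagonal argument, using a countable dense subset of $L^1(\RR^4)$ for (F1). From now on, limits are taken as $R\to\infty$ with $n\geq n_0(R)$. The symbols $\mu_t,m_t,\theta_t$ now refer to the phenotype law of $\bx_t=\Phi^t(\bx_0)$, and $\bar w_t:=B(\bx_t,\bx_t)[\tilde w]$.

\begin{cor}\label{cor:sym}
For large $R$ we have $\Phi^T(\overline\cU)\subset\cU$, and the following holds uniformly in $\bx_0\in\overline\cU$.
\begin{enumerate}
\item For all $t$: $\mu_t\in\cK$, $|m_t|\leq3R$, $B(\bx_t,\bx_t)[f]\in[0.494,0.506]$ and $\tilde w/\bar w_t\leq3$.
\item On each interval $[jT,(j+1)T)$, the average of $\ln\Lambda(\theta_t)$ is at most $-c_0$ and the average of $D(\theta_t)$ is at least $c_0$.
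\item Uniformly in $t\geq R$, both $m_{t+1}-m_t$ and the Prokhorov distance from $\hat\mu_t$ to $\bar\mu_{\theta_t}$ tend to $0$.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition \ref{prop:slow}, (\ref{eq:flow}) and the comparison above give the inclusion and the three claims up to time $2T$. We then restart the argument at each multiple of $T$.
\end{proof}

\subsection{Two tagged loci in the mean field}
Fix two loci $\ell\neq\ell'$ in one block, and let $S$ be the normalized sum over this block. For a signed measure $\bd$ on $\square$, let $\bd^{+-}$ be its restriction to $\{g^\ell=+1,g^{\ell'}=-1\}$, seen as a measure on the other $L-2$ loci. Define $\bd^{++},\bd^{-+},\bd^{--}$ likewise, and let $\bd^\circ$ be the sum of the four. When a function of the phenotype is integrated against a measure on the other loci, it is evaluated with $(+1,-1)$ at the tagged loci. The linkage disequilibrium of the pair, resolved according to the background, is
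$$\mathcal D(\bx):=B(\bx^{++},\bx^{--})-B(\bx^{+-},\bx^{-+}).$$

\begin{lem}\label{lem:tag}
Let $\bx$ be symmetric and let $\bd$ change sign under the transposition of $\ell$ and $\ell'$. Then
\begin{equation}\label{eq:tag}
2B(\bd,\bx)^{+-}=B(\bd^{+-},\bx^\circ),\qquad B(\bx,\bx)^{+-}=B(\bx^{+-},\bx^\circ)+\tfrac12\mathcal D(\bx).
\end{equation}
Let $g$ be the child of independent parents $g_1,g_2$ with law $\bx$. Suppose the parents differ at $H$ loci of the block, and that $g$ carries $+1$ at $H_+$ of these. Put $\chi:=\frac{H_+(H-H_+)}{H(H-1)}$, or $\chi:=0$ if $H<2$. For every function $\psi$ of the phenotype,
\begin{equation}\label{eq:LD}
\frac{n-1}2\,\mathcal D(\bx)[\psi]=\EE\Big[\psi(g)\,\chi\,\Big(\frac{(S(g_1)-S(g_2))^2}4-\frac Hn\Big)\Big].
\end{equation}
\end{lem}
\begin{proof}
The two tagged loci can be inherited in four ways. For any $\bd$ this gives
\begin{multline*}
4B(\bd,\bx)^{+-}=B(\bd^{+-},\bx^\circ)+B(\bd^\circ,\bx^{+-})\\
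+B(\bd^{++}+\bd^{+-},\bx^{+-}+\bx^{--})+B(\bd^{+-}+\bd^{--},\bx^{++}+\bx^{+-}).
\end{multline*}
We have $\bx^{+-}=\bx^{-+}$. If $\bd$ is antisymmetric, then $\bd^{++}=\bd^{--}=\bd^\circ=0$, which gives the first identity. The choice $\bd=\bx$ gives the second.

Let $a_j:=(g_1^j-g_2^j)/2$. Listing the four pairs of parental types with $a_\ell a_{\ell'}\neq0$, we find
$$\tfrac12\mathcal D(\bx)[\psi]=\EE\big[a_\ell a_{\ell'}\mathbf 1_{\{g^\ell=+1,\,g^{\ell'}=-1\}}\psi(g)\big].$$
Given the parents and the phenotype of $g$, the $H_+$ loci form a uniform subset of the $H$ loci. So the indicator may be replaced by $\chi$. By symmetry we may average over the $n(n-1)$ ordered pairs of the block. Since $\sum_{\ell\neq\ell'}a_\ell a_{\ell'}=n(S(g_1)-S(g_2))^2/4-H$, this gives (\ref{eq:LD}).
\end{proof}

Along a trajectory started in $\overline\cU$, define on functions of the phenotype
$$\mathsf A_t\varphi(\zeta):=\EE[\tilde w(g)\varphi(g)]/\bar w_t ,$$
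where $g$ is the child of a parent with phenotype $\zeta$ and a parent with law $\bx_t$. By symmetry of $\bx_t$, the choice of the first parent does not matter. Define $\mathsf M_t$ in the same way, except that the first parent and the child are given the alleles $(+1,-1)$ at the tagged loci. Let $\|\varphi\|_t:=\sup|\varphi(\zeta)|/(1+|\zeta-m_t|)^4$, where the supremum is over the possible phenotypes.

\begin{lem}\label{lem:ksteps}
There is $C$ such that for every fixed $k$, all large enough $R$ and all $t\geq R$,
$$\big\|\mathsf M_t\cdots\mathsf M_{t+k-1}\varphi-4\bx_{t+k}^{+-}[\varphi]\,V_{\theta_t}\big\|_t\leq C(0.6)^k\|\varphi\|_{t+k},$$
and, if $\varphi$ is odd in $y_1$ or in $y_2$,
$$\|\mathsf A_t\cdots\mathsf A_{t+k-1}\varphi\|_t\leq C(\Lambda(\theta_t)/2)^k\|\varphi\|_{t+k}.$$
\end{lem}
\begin{proof}
Assume $\|\varphi\|_{t+k}=1$ and translate so that $m_t=0$. After $k$ generations, a descendant of an individual with phenotype $\zeta$ has phenotype $2^{-k}\zeta$ plus a term with bounded fourth moment. As $\tilde w/\bar w_j\leq3$, both products applied to $\varphi$ are bounded by
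\begin{equation}\label{eq:crude}
C\,3^k(1+2^{-k}|\zeta|)^4 .
\end{equation}
Since $3/16<\Lambda/2$ and $|V_\theta|\leq C(1+|\zeta|)^2$, this proves both bounds in the region $|\zeta|\geq2^k$.

In the region $|\zeta|\leq2^k$ we argue by compactness. Take any sequence of trajectories, times and functions with $R\to\infty$. Along a subsequence, $\theta_t\to\theta$ and $\tilde w\varphi$ converges weakly-$*$ on bounded sets. Write the limit as $\cW(\theta,\cdot)\varphi_\infty$. By (F1) and $\tilde w\geq0$ we may take $\|\varphi_\infty\|\leq1$, with $\varphi_\infty$ odd if $\varphi$ is.

By (F2) and Corollary \ref{cor:sym}, the phenotype law of the child in the definition of $\mathsf A_{t+j}$ or $\mathsf M_{t+j}$ converges to $Q(\delta_\zeta,\bar\mu_\theta)$ in total variation, locally uniformly in $\zeta$. Also $\bar w_{t+j}\to e^{U(\theta)}$. For bounded $\zeta$ the limiting densities form a relatively compact subset of $L^1$, and the tails are controlled by the eighth moments. Hence $\mathsf A_{t+k-1}\varphi$ and $\mathsf M_{t+k-1}\varphi$ converge locally uniformly to $\mathcal A_\theta\varphi_\infty$. Repeating the argument, both products converge locally uniformly to $\mathcal A_\theta^k\varphi_\infty$.

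Given a bounded phenotype, the probability of $(+1,-1)$ at the tagged loci tends to $1/4$. So in the same way
$$4\bx^{+-}_{t+k}[\varphi]\to Q(\bar\mu_\theta,\bar\mu_\theta)[\Omega_\theta\varphi_\infty]=\bar\mu_\theta[\varphi_\infty].$$
The bounds now follow from (\ref{eq:gap}) and (\ref{eq:odd}), after doubling their constants.
\end{proof}

\subsection{Controlling perturbations which break the symmetry}
Let $\Pi$ be the orthogonal projection of $\RR^\square$ given by averaging over $\mathfrak G$, and let $|\cdot|_2$ be the Euclidean norm.

\begin{prop}\label{prop:transverse}
For large $R$ and $n\geq n_0(R)$ there are $C',c'>0$, depending on $R$ and $n$, such that
$$|\nabla\Phi^t(\bx_0)\bd|_2\leq C'e^{-c't}|\bd|_2\qquad\text{for all }\bx_0\in\overline\cU,\ \bd\in\ker\Pi,\ t\geq0 .$$
\end{prop}
\begin{proof}
The space $\ker\Pi$ is spanned by measures of two kinds. Those of the first kind are invariant under permutations within blocks, and change sign under one of the two exchanges. Those of the second kind change sign under a transposition within a block. Both kinds integrate $\mathfrak G$-invariant functions to zero. So the normalization in (\ref{eq:exact}) does not contribute to $\bd_t:=\nabla\Phi^t(\bx_0)\bd$, and
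\begin{equation}\label{eq:lin}
\bd_{t+1}=2\tilde w\,B(\bd_t,\bx_t)/\bar w_t .
\end{equation}
This equation preserves the symmetry type. The first $R$ generations only affect $C'$.

\bigskip
\textbf{First kind.} The total variation of $\bd_t$ equals $\bd_t[\varphi]$ for an odd function $\varphi$ of the phenotype with $|\varphi|\leq1$. By (\ref{eq:lin}), $\bd_{t+1}[\varphi]=2\bd_t[\mathsf A_t\varphi]$. Choose $k$ such that the constant of Lemma \ref{lem:ksteps} is less than $e^{c_0k/4}$, and apply that lemma to consecutive groups of $k$ generations. Since $\Lambda(\theta_t)$ varies by $o(1)$ within a group,
$$|\bd_t|_2\leq C'\exp\Big(\sum_{j<t}\big(\ln\Lambda(\theta_j)+c_0/2\big)\Big)|\bd|_2 .$$
By Corollary \ref{cor:sym} this is at most $C'e^{-c_0t/2}|\bd|_2$.

\bigskip
\textbf{Second kind.} By (\ref{eq:tag}), the class $\bx_t^{+-}$ solves the same linear equation as $\bd_t^{+-}$, with linkage disequilibrium as a source. We show that this source is positive on average. As $\bx_t^{+-}$ remains bounded, the equation without source must then contract.

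Fix $t_1>R$. Define $\varphi_{t_1}:=1$ and $\varphi_t:=\mathsf M_t\varphi_{t+1}\geq0$ for $R\leq t<t_1$. Put $a_t:=\bx_t^{+-}[\varphi_t]$. By (\ref{eq:tag}) and (\ref{eq:lin}),
\begin{equation}\label{eq:dual}
|\bd_{t_1}^{+-}|[1]\leq|\bd_R^{+-}|[\varphi_R],\qquad a_{t+1}-a_t=\frac{\mathcal D(\bx_t)[\tilde w\varphi_{t+1}]}{2\bar w_t}.
\end{equation}
By (\ref{eq:LD}) and the moment bounds, $|a_{t+1}-a_t|\leq C\|\varphi_{t+1}\|_{t+1}/n$. By (\ref{eq:crude}), $\|\varphi_t\|_t\leq C\|\varphi_{t+1}\|_{t+1}$.

We claim that, for a constant $C_*$ independent of $t_1,R,n$,
\begin{equation}\label{eq:harnack}
\|\varphi_t\|_t\leq C_*a_t\qquad(R\leq t\leq t_1).
\end{equation}
Lemma \ref{lem:ksteps} and the preceding bounds give fixed $k_0$ and $C_1$ such that
$$\|\varphi_t\|_t\leq C_1a_{t+k_0}+\tfrac14\|\varphi_{t+k_0}\|_{t+k_0},\qquad|a_t-a_{t+k_0}|\leq\frac{C_1}n\|\varphi_{t+k_0}\|_{t+k_0}.$$
At the last $k_0$ times, $\|\varphi_t\|_t$ is bounded and $a_t=1/4+o(1)$. So (\ref{eq:harnack}) holds there for some $C_*\geq4C_1$. If it holds at time $t+k_0$, then $a_t\geq a_{t+k_0}/2>0$ for large $n$, and $\|\varphi_t\|_t\leq(2C_1+C_*/2)a_t\leq C_*a_t$. The claim follows by backward induction.

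Now fix a large $k$. By (\ref{eq:harnack}), $a_{t+1}/a_t=1+O(1/n)$. For $R\leq t<t_1-k$, Lemma \ref{lem:ksteps} then gives
$$\Big\|\frac{\varphi_{t+1}}{4a_t}-V_{\theta_t}\Big\|_{t+1}\leq C(0.6)^k+o(1).$$
We insert this in (\ref{eq:dual}) and (\ref{eq:LD}). The variables $\chi$ and $H/n$ are bounded and tend to $1/4$ and $1/2$ in probability. The eighth moments give uniform integrability. By (F1), (F2) and Corollary \ref{cor:sym}, uniformly in $t$,
$$n\Big(\frac{a_{t+1}}{a_t}-1\Big)=\frac14\,\EE\Big[\big((S-S')^2-2\big)\,Q(\delta_\zeta,\delta_{\zeta'})[\Omega_{\theta_t}V_{\theta_t}]\Big]+O((0.6)^k)+o(1).$$
Here $\zeta,\zeta'$ are independent with law $\bar\mu_{\theta_t}$, and $S=(z_i\pm y_i)/\sqrt2$, $S'=(z_i'\pm y_i')/\sqrt2$ for the index $i$ and the sign of the block. The difference $z_i-z_i'$ is centred, has variance $2$ and is independent of $(y,y')$. We may thus replace $(S-S')^2-2$ by $\frac12((y_i-y_i')^2-2)$. The other $y$-coordinate integrates to $\nu_h[v_h]=1$. By (\ref{eq:D}), the main term is $D(\theta_t)/2$.

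Choose $k$, then $R$, so large that $n\ln(a_{t+1}/a_t)\geq D(\theta_t)/2-c_0/4$ for $R\leq t<t_1-k$. Since $a_{t_1}\leq1$, Corollary \ref{cor:sym} gives $a_R\leq C'e^{-c_0t_1/(4n)}$. There are finitely many phenotypes, so by (\ref{eq:harnack}) a bound of the same form holds for $\sup\varphi_R$. The first part of (\ref{eq:dual}) concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
\begin{proof}[Proof of part 1]
Fix a large $R$, take any $n\geq n_0(R)$, and let $f$ be given by (\ref{eq:f}). By Proposition \ref{prop:transverse} there is a multiple $T'$ of $T$ such that $\nabla\Phi^{T'}$ has norm at most $1/4$ on $\ker\Pi$, at every point of $\overline\cU$. The map $\Phi^{T'}$ is smooth near this compact set. For small $\varepsilon>0$, let
$$\mathcal N:=\{\bx\in\XX:\ \Pi\bx\in\cU,\ |\bx-\Pi\bx|_2<\varepsilon\}.$$
This set is open in $\XX$ and contains the uniform law. For $\bx\in\overline{\mathcal N}$, Taylor's formula at $\Pi\bx$ gives
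$$|(1-\Pi)\Phi^{T'}(\bx)|_2\leq\varepsilon/4+O(\varepsilon^2).$$
It also shows that $\Pi\Phi^{T'}(\bx)$ is within $O(\varepsilon)$ of $\Phi^{T'}(\overline\cU)$, which is a compact subset of $\cU$. So $\Phi^{T'}(\overline{\mathcal N})\subset\mathcal N$ for small $\varepsilon$. During these $T'$ generations, the trajectories of $\bx$ and $\Pi\bx$ stay within $O(\varepsilon)$ of each other. By Corollary \ref{cor:sym}, the frequency of satisfying newborns lies in $[0.493,0.507]$ at all times.
\end{proof}

\begin{proof}[Proof of part 2]
The set $\Phi^{T'}(\overline{\mathcal N})$ is a compact subset of $\mathcal N$. By uniform continuity there is $\varepsilon'>0$ with the following property. Any sequence in $\XX$ with $\bx_0\in\mathcal N$ and $|\bx_{t+1}-\Phi(\bx_t)|_2\leq\varepsilon'$ returns to $\mathcal N$ at all multiples of $T'$, and satisfies $B(\bx_t,\bx_t)[f]\in[0.492,0.508]$ for all $t$. Along such a sequence, mean fitness is bounded below.

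We apply Hoeffding's inequality to each of the $2^L$ genotype frequencies. As long as the Wright--Fisher model has followed such a sequence, the probability that the next step has error more than $\varepsilon'$, or a fraction of satisfying newborns outside $[0.49,0.51]$, is at most $e^{-3cN}$, for some $c>0$ and all large $N$. A union bound over $e^{cN}$ generations completes the proof.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:design}}\label{sec:app}
We need the Taylor coefficients of $v_h$, $\Lambda(h)$ and $D(h)$ at $h=0$, up to order two. They are built from $h$ by finitely many products, conditional expectations and resolvents. The resolvents are $(1-P)^{-1}$ on centred functions, and $(1-2P)^{-1}$ on odd functions orthogonal to $y$. For $2\leq p<\infty$, some power of $P$ maps $L^2(\gamma)$ boundedly into $L^p(\gamma)$ \cite{Nel}. Both resolvents are therefore bounded on $L^p(\gamma)$.

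It follows that the coefficients are continuous when $h$ converges in every $L^p(\gamma)$. We may thus evaluate them on Hermite polynomials $\He_j$, and then replace these polynomials by centred truncations, which belong to $\mathcal H$. Strict inequalities between coefficients are preserved if the truncation level is high enough.

From the generating function of the Hermite polynomials,
\begin{gather*}
P\He_j=2^{-j}\He_j,\qquad\beta(\He_i,\He_j)=2^{-i-j}\He_{i+j},\\
\beta^*(\He_i,\He_j)=2^{-j}\,j(j-1)\cdots(j-i+1)\,\He_{j-i},
\end{gather*}
the last being zero if $i>j$. We use the subscripts $1,2$ for the terms of order one and two in $h$. The definition of $\omega_h$ gives
$$\omega_1=(1-2P)h,\qquad\omega_2=-2\omega_1Ph-\beta(h,h).$$
Put $\mathcal G:=P(1-P)^{-1}$. Expanding $A_hv_h=v_h$ gives $v_1=\mathcal G\omega_1$, so that $v_1-2Ph=-\mathcal Gh$. At the next order,
\begin{equation}\label{eq:v2}
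(1-P)v_2=-P\big(\omega_1\,\mathcal Gh+\beta(h,h)\big)+\beta^*(h,\omega_1+v_1).
\end{equation}

\begin{proof}[Proof of part 1]
Take $h=a\He_2+b\He_4$. By (\ref{eq:alpha}),
$$\dd\alpha=\big(\partial_b\gamma[\He_2v_h]-\partial_a\gamma[\He_4v_h]\big)\,\dd a\wedge\dd b .$$
We have $\omega_1=\frac12a\He_2+\frac78b\He_4$ and $\mathcal Gh=\frac13a\He_2+\frac1{15}b\He_4$. Let $I:=\gamma[\He_2\He_4^2]=192$. By (\ref{eq:v2}), the coefficient of $b^2$ in $\gamma[\He_2v_2]$ and the coefficient of $ab$ in $\gamma[\He_4v_2]$ are
$$-\frac13\cdot\frac7{120}\,I=-\frac{7I}{360}\qquad\text{and}\qquad-\frac1{15}\Big(\frac1{30}+\frac7{24}\Big)I=-\frac{13I}{600}.$$
The terms in $\beta$ and $\beta^*$ have other Hermite degrees and do not contribute. At the origin, the $b$-derivative of the coefficient of $\dd\alpha$ is therefore
$$-\frac{7I}{180}+\frac{13I}{600}=-\frac{31I}{1800}\neq0 .$$
This remains nonzero after truncation. So $\dd\alpha\neq0$ at points arbitrarily close to the origin. By Stokes' theorem, small circles around such a point, suitably oriented, have $\oint\alpha>0$.
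\end{proof}

\begin{proof}[Proof of part 2]
Take $h=\varepsilon\He_2$. Then $\omega_h=1+\varepsilon\omega'+\varepsilon^2\omega''+\cdots$, with $\omega'=\frac12\He_2$ and $\omega''=-\frac14\He_2^2-\frac1{16}\He_4$. Hence $2A_h=2P+\varepsilon A'+\varepsilon^2A''+\cdots$, where
$$A'\varphi=2P(\omega'\varphi)+2\beta^*(\He_2,\varphi),\qquad A''\varphi=2P(\omega''\varphi)+2\beta^*(\He_2,\omega'\varphi).$$
We find $A'\He_1=\He_1+\frac18\He_3$. So the first coefficient of $\Lambda$ is $1$, and the odd eigenfunction is $\He_1+\frac\varepsilon6\He_3+\cdots$. The second coefficient of $\Lambda$ is
$$\tfrac16\,\gamma[\He_1A'\He_3]+\gamma[\He_1A''\He_1]=\tfrac16\big(3+\tfrac32\big)+\big(-\tfrac52+\tfrac34\big)=-1 .$$
Thus $\ln\Lambda=\varepsilon-\frac32\varepsilon^2+\cdots$.

In (\ref{eq:D}), the variable $Z:=(Y_1-Y_2)^2-2$ is centred, has variance $8$ and is independent of $(Y_1+Y_2,Y)$. Moreover
$$\He_2(Y_1)+\He_2(Y_2)=\tfrac12Z+\tfrac12\big((Y_1+Y_2)^2-2\big),\qquad\EE[Z\,\He_2(Y_1)\He_2(Y_2)]=0 .$$
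Up to order two, $D$ therefore equals $\varepsilon\gamma[1+\omega_1+v_1]=\varepsilon$.

Let $\tilde h\in\mathcal H$ be a centred truncation of $\He_2$, and take $h_\pm:=\pm\varepsilon\tilde h$ and $\lambda:=(1+\varepsilon)/2$. The two weighted averages in the lemma are $c_1\varepsilon^2+O(\varepsilon^3)$ and $c_2\varepsilon^2+O(\varepsilon^3)$. If the truncation level is high enough, $c_1$ is close to $-1/2$ and $c_2$ is close to $1$. Any small $\varepsilon>0$ gives the result.
\end{proof}

\end{document}
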